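\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsthm}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\NS}[1]{N\mu\mbox{-}S_{\kappa,#1}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Lem}[Th]{\bf LEMMA}
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}

\title{$\mu$-CLUBS OF $P_\kappa (\lambda)$ : A MAP OF THE EARTHLY PARADISE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $u (\kappa, \lambda)$ be the cofinality of $(P_\kappa (\lambda), \subseteq)$. Matet found, in ZFC, several classes of triples $(\mu, \kappa, \lambda)$ for which the $\mu$-club filter on $P_\kappa (\lambda)$ is isomorphic to that on $P_\kappa (u (\kappa, \lambda))$. We show that if $\kappa$ is weakly inaccessible, then for every $\lambda \geq \kappa$ this happens for all regular $\mu < \kappa$ with at most one exception. In fact, for such $\kappa$ we determine exactly when the $\mu$-club filters on $P_\kappa (\lambda)$ and $P_\kappa (\pi)$ are isomorphic. We also extend Matet's results for successor $\kappa$, and prove that $u (\kappa, u (\kappa, \lambda)) = u (\kappa, \lambda)$ for every regular uncountable $\kappa$.
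\end{abstract}

\bigskip

\section{Introduction}

\subsection{The known world}

Let $\mu < \kappa$ be regular infinite cardinals, and let $\lambda \geq \kappa$. We write $\NS{\lambda}$ for the ideal dual to the $\mu$-club filter on $P_\kappa (\lambda)$ (definitions are recalled in Section 2). Matet showed in \cite{Heaven} that in $L$, $\NS{\lambda}$ is isomorphic to $\NS{u (\kappa, \lambda)}$ exactly when $\cf (\lambda) \neq \mu$. In \cite{Earth} he investigated how much of this survives in ZFC. For weakly inaccessible $\kappa$, he obtained the isomorphism in the following cases :
\begin{itemize}
\item $\lambda < \kappa^{+ (\kappa \cdot \omega)}$, and $\mu$ is large enough.
\item $\lambda$ is singular, $\tau^{< \kappa} < \lambda$ for all $\tau < \lambda$, $\lambda$ has uncountable cofinality or is not a fixed point of the aleph function, and $\mu$ is large enough.
\item $\lambda$ is singular, $\tau^{< \kappa} < \lambda$ for all $\tau < \lambda$, $\pp (\lambda)$ is regular, and $\mu < \cf (\lambda)$.
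\end{itemize}
He proved similar results for many successor cardinals $\kappa$. In the third item, the case when $\pp (\lambda)$ is singular was explicitly left open (see the remark after Theorem 4.6 in \cite{Earth}). Without any assumption on the arithmetic below $\lambda$, one step could be taken : if $\kappa$ is weakly inaccessible and $\cf (\lambda) \in \kappa \setminus \{\mu\}$, then $\NS{\lambda}$ and $\NS{\lambda^+}$ are isomorphic \cite{Heaven}.

\subsection{A complete invariant}

Let $u_\mu (\kappa, \lambda)$ be the least size of a set $X \subseteq P_\kappa (\lambda)$ such that each member of $P_\kappa (\lambda)$ is covered by the union of a $\subseteq$-increasing $\mu$-sequence of members of $X$. Our main result (Theorem \ref{classification}) is the following.

\medskip

{\bf THEOREM A.} {\it Let $\kappa$ be weakly inaccessible, and $\mu < \kappa$ be regular. Then for all cardinals $\lambda, \pi \geq \kappa$, $\NS{\lambda}$ and $\NS{\pi}$ are isomorphic if and only if $u_\mu (\kappa, \lambda) = u_\mu (\kappa, \pi)$. For $\lambda \leq \pi$, this holds if and only if $\pi \leq u_\mu (\kappa, \lambda)$.}

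\medskip

The same is true when $\kappa$ is the successor of an uncountable limit cardinal of cofinality $\mu$. The equality of the two invariants is necessary for isomorphism for every regular uncountable $\kappa$.

\subsection{All cofinalities but one}

We return to $u (\kappa, \lambda)$. As in \cite{Earth}, $\rho (\kappa)$ stands for the largest limit cardinal $\leq \kappa$. The following is Theorem \ref{critical}.

\medskip

{\bf THEOREM B.} {\it Suppose that $u (\kappa, \lambda) > \lambda$, and let $\theta \geq \kappa$ be the least cardinal with $u (\kappa, \theta) \geq \lambda$. Suppose that $\kappa$ is weakly inaccessible, or $(\max \{\rho (\kappa), \cf (\theta)\})^{+3} < \kappa$, or $\cf (\theta) \in \rho (\kappa) \setminus \{\cf (\rho (\kappa))\}$. Then for any regular $\mu < \kappa$, the ideals $\NS{\pi}$, $\theta \leq \pi \leq u (\kappa, \lambda)$, are pairwise isomorphic if and only if $\mu \neq \cf (\theta)$.}

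\medskip

So for weakly inaccessible $\kappa$, nothing at all has to be assumed about $\lambda$, and at most one value of $\mu$ is lost. For successor $\kappa$ we keep Matet's condition on the pair $(\kappa, \cf (\theta))$, but his assumptions on fixed points, exponentiation and the regularity of $\pp$ all disappear. Theorem B contains Propositions 3.16, 3.17, 3.19 and 4.8 of \cite{Earth}, and it gives the isomorphism in the case left open there. We do not settle the remaining successor cases (see Section 5).

\subsection{Sailing around the $\cov$ vs. $\pp$ problem}

The isomorphisms of \cite{Earth} come from scales whose lengths reach $u (\kappa, \lambda)$. Whether there always are such scales is a form of the $\cov$ vs. $\pp$ problem, which we do not solve. We argue by dichotomy at each regular $\pi$ with $\lambda < \pi \leq u_\mu (\kappa, \lambda)$. Either a suitable reduced product of cardinals below $\pi$ is $\pi$-directed, and it plays the part of the scale. Or there is no such product, and this very failure lets us show that a greedily chosen $\pi$-sequence of small sets does just as well.

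The argument also yields two results that do not mention $\mu$-clubs. First, $u (\kappa, u (\kappa, \lambda)) = u (\kappa, \lambda)$ always holds. This excludes $\lambda < \lambda' \leq u (\omega_1, \lambda) < u (\omega_1, \lambda')$ ; patterns of this kind are discussed by Gartside and Gilton \cite{GG} in connection with $\cov$ vs. $\pp$. Second, every $P_{\nu^+} (\lambda)$ has a cofinal subset with at most $\nu^{+3}$ members below any set of size $\nu$. For $\nu = \omega$ and $\lambda = \aleph_\omega$ this is due to Kojman, Milovich and Spadaro \cite{KMS}.

\subsection{Debts}

Shuttles, and their construction from pseudo-Kurepa families and from scales, are Matet's \cite{Heaven, Earth}. Lemma \ref{guess} adapts Shelah's club guessing argument for the existence of good points (see \cite[Section 2]{AM} and \cite{SV}). The descent in Lemma \ref{descent} is of the kind used to prove Shelah's $\cov$ vs. $\pp$ theorem \cite[Chapter II]{SheCA}, in particular by Eisworth \cite{Eis1, Eis2}. What we add to it is that one descent can be made to serve many models at once.

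\bigskip

\section{Shuttles and ferries}

Throughout the paper $\kappa$ is a regular uncountable cardinal, $\lambda$ a cardinal with $\lambda \geq \kappa$, and $\mu$ a regular infinite cardinal with $\mu \leq \kappa$. We allow $\mu = \kappa$ in order to treat $u (\kappa, \lambda)$ together with the $u_\mu (\kappa, \lambda)$. In statements about $\mu$-clubs or shuttles, it is understood that $\mu < \kappa$.

\subsection{$\mu$-clubs}

$P_\tau (S)$ is the set of subsets of $S$ of size less than $\tau$. A {\it $\mu$-chain} is a sequence $\langle a_i : i < \mu \rangle$ with $a_j \subseteq a_i$ for $j < i$. A {\it $\mu$-club} of $P_\kappa (\lambda)$ is a cofinal subset that is closed under unions of strictly increasing $\mu$-chains, and $\NS{\lambda}$ consists of the subsets of $P_\kappa (\lambda)$ that miss some $\mu$-club. Two ideals $K_1$, $K_2$ are {\it isomorphic} if there are sets $W_1$, $W_2$ in the respective dual filters and a bijection $k : W_1 \rightarrow W_2$ such that for $S \subseteq W_1$, $S \in K_1$ if and only if $k``S \in K_2$.

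For $\pi \geq \lambda$, a {\it $(\mu, \kappa, \lambda, \pi)$-shuttle} is a $\subseteq$-preserving map $\chi : P_\kappa (\lambda) \rightarrow P_\kappa (\pi)$ with cofinal range such that $\chi (a) \cap \lambda = a$ for all $a$, and $\chi (\bigcup_{i < \mu} a_i) \subseteq \bigcup_{i < \mu} \chi (a_i)$ for all strictly increasing $\mu$-chains.

\begin{fact} \label{matet}
\begin{enumerate}[\rm (i)]
\item {\rm (\cite{Conc})} $\NS{\lambda}$ is a normal, fine ideal.
\item {\rm (\cite{Heaven}, see \cite[Fact 2.6]{Earth})} If there is a $(\mu, \kappa, \lambda, \pi)$-shuttle, then $\NS{\lambda}$ and $\NS{\pi}$ are isomorphic.
\end{enumerate}
\end{fact}

A {\it pseudo-Kurepa family} for $P_\kappa (\lambda)$ is a set $Y \subseteq P_\kappa (\lambda)$ such that each $a \in P_\kappa (\lambda)$ includes fewer than $\kappa$ members of $Y$.

\subsection{$u_\mu (\kappa, \lambda)$}

Recall that $u_\mu (\kappa, \lambda)$ is the least size of a set $X \subseteq P_\kappa (\lambda)$ such that each $a \in P_\kappa (\lambda)$ is included in the union of a $\mu$-chain of members of $X$. It is nondecreasing in $\lambda$, and
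$$\lambda \leq u_\mu (\kappa, \lambda) \leq u (\kappa, \lambda) = u_\kappa (\kappa, \lambda).$$
As usual, $\cov (\lambda, \kappa, \tau, \sigma)$ is the least size of a set $X \subseteq P_\kappa (\lambda)$ such that each member of $P_\tau (\lambda)$ is covered by fewer than $\sigma$ members of $X$.

\begin{fact} \label{small} {\rm (Folklore)} If $\lambda < \kappa^{+ \omega}$, then $u (\kappa, \lambda) = \lambda$.
\end{fact}

\begin{Obs} \label{directed}
Suppose that $\mu < \kappa$, and $\eta > \kappa$ is a regular cardinal such that $\cov (\tau, \kappa, \mu, 2) < \eta$ whenever $\kappa \leq \tau < \eta$. Then the following hold :
\begin{enumerate}[\rm (i)]
\item Let $C$ be cofinal in $P_\kappa (\lambda)$, and $X \in P_\eta (C)$. Then there is $D \in P_\eta (C)$ such that $X \subseteq D$, and for each $E \in P_\mu (D)$ some member of $D$ strictly includes $\bigcup E$.
\item If $\cov (\lambda, \kappa, \kappa, \mu^+) < \eta$, then $u_\mu (\kappa, \lambda) < \eta$.
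\end{enumerate}
\end{Obs}

{\bf Proof.} (i) : We build a continuous $\mu$-chain of sets $D_i \in P_\eta (C)$ with $D_0 = X$. Given $D_i$, pick $\mathcal{E} \subseteq P_\kappa (D_i)$ of size less than $\eta$ such that each member of $P_\mu (D_i)$ is included in a member of $\mathcal{E}$. To get $D_{i + 1}$, add for each $E \in \mathcal{E}$ a member of $C$ strictly including $\bigcup E$. Since $\mu$ is regular, $D = \bigcup_{i < \mu} D_i$ works.

\medskip

(ii) : Apply (i) to $C = P_\kappa (\lambda)$ and a witness $X$ for $\cov (\lambda, \kappa, \kappa, \mu^+)$. If $a \subseteq \bigcup_{i < \mu} x_i$ with $x_i \in X$, inductively choose $d_i \in D$ including $x_i \cup \bigcup_{j < i} d_j$. This $\mu$-chain covers $a$.
\hfill$\square$

\begin{Obs} \label{closed}
For $\mu < \kappa$, $u_\mu (\kappa, \lambda) = \lambda$ if and only if $\cov (\lambda, \kappa, \mu, 2) = \cov (\lambda, \kappa, \kappa, \mu^+) = \lambda$.
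\end{Obs}

{\bf Proof.} Both covering numbers are at least $\lambda$, and a witness for $u_\mu (\kappa, \lambda)$ has both covering properties. For the converse, use Observation \ref{directed} (ii) with $\eta = \lambda^+$.
\hfill$\square$

\subsection{Ferries}

We need a vehicle that may be slightly larger than a shuttle. Let $\kappa' = \kappa^{+ n}$, where $n < \omega$. Given cardinals $\tau$ and $\pi$, a {\it $(\mu, \kappa, \kappa')$-ferry from $\tau$ to $\pi$} is a function $F : P_\kappa (\tau) \rightarrow P_{\kappa'} (\pi)$ such that
\begin{enumerate}[\rm (F1)]
\item $\bigcup \ran (F) = \pi$.
\item $F (a) \subseteq \bigcup_{i < \mu} F (a_i)$ whenever $a \in P_\kappa (\tau)$ is included in the union of a $\mu$-chain $\langle a_i : i < \mu \rangle$ in $P_\kappa (\tau)$.
\end{enumerate}
By (F2) for constant chains, $F$ preserves $\subseteq$. So by (F1), each member of $P_\kappa (\pi)$ is included in a value of $F$. If $\tau' \geq \tau$ and $\pi' \leq \pi$, then $a \mapsto F (a \cap \tau) \cap \pi'$ is a ferry from $\tau'$ to $\pi'$. The identity is a ferry from $\tau$ to $\tau$.

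\begin{Obs} \label{ferries}
Unless otherwise specified, ferry means $(\mu, \kappa, \kappa')$-ferry.
\begin{enumerate}[\rm (i)]
\item If $F$ is a ferry from $\tau$ to $\pi$, then $\overline{F} (a) = \bigcup \{F (b) : b \in P_\kappa (a)\}$ defines a $(\mu, \kappa', \kappa')$-ferry from $\tau$ to $\pi$.
\item If there are ferries from $\lambda$ to $\tau$ and from $\tau$ to $\pi$, then there is one from $\lambda$ to $\pi$.
\item If $\pi$ is singular and there are ferries from $\lambda$ to all cardinals less than $\pi$, then there is one from $\lambda$ to $\pi$.
\item If there is a ferry from $\lambda$ to $\pi \geq \kappa$, then $u_\mu (\kappa, \pi) \leq \max \{u_\mu (\kappa, \lambda), \kappa'\}$.
\end{enumerate}
\end{Obs}

{\bf Proof.} (i) : Let $a \in P_{\kappa'} (\tau)$. By Fact \ref{small}, $P_\kappa (a)$ has a cofinal subset of size less than $\kappa'$, so $\vert \overline{F} (a) \vert < \kappa'$. If $a$ is covered by a $\mu$-chain $\langle a_i : i < \mu \rangle$ and $b \in P_\kappa (a)$, then $F (b) \subseteq \bigcup_{i < \mu} F (b \cap a_i) \subseteq \bigcup_{i < \mu} \overline{F} (a_i)$.

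\medskip

(ii) : If $F$ goes from $\lambda$ to $\tau$, and $G$ from $\tau$ to $\pi$, take $\overline{G} \circ F$. It satisfies (F1) because each member of $P_\kappa (\tau)$ is included in a value of $F$, and (F2) by (i).

\medskip

(iii) : Let $\langle \pi_\xi : \xi < \cf (\pi) \rangle$ be a sequence of cardinals cofinal in $\pi$. Take ferries $F_\xi$ from $\lambda$ to $\pi_\xi$, and $G$ from $\lambda$ to $\cf (\pi)$, and put $F (a) = \bigcup_{\xi \in G (a)} F_\xi (a)$. Then $\vert F (a) \vert < \kappa'$. If $\xi \in G (a)$ and $\alpha \in F_\xi (b)$, then $\alpha \in F (a \cup b)$. Both (F1) and (F2) follow from this.

\medskip

(iv) : Let $F$ be the ferry, and $X$ a witness for $u_\mu (\kappa, \lambda)$. For $a \in X$, pick a cofinal subset $X_a$ of $P_\kappa (F (a))$ of size less than $\kappa'$. Given $x \in P_\kappa (\pi)$, there is by (F1) and (F2) a $\mu$-chain $\langle a_i : i < \mu \rangle$ in $X$ with $x \subseteq \bigcup_{i < \mu} F (a_i)$. Inductively choose $x_i \in X_{a_i}$ including $(x \cap F (a_i)) \cup \bigcup_{j < i} x_j$. This is a $\mu$-chain in $\bigcup_{a \in X} X_a$ that covers $x$.
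\hfill$\square$

\begin{Obs} \label{shuttle}
Let $\pi \geq \lambda$, and let $F$ be a $(\mu, \kappa, \kappa)$-ferry from $\lambda$ to $\pi$. Then the following hold :
\begin{enumerate}[\rm (i)]
\item If $\mu < \kappa$, then $\chi (a) = a \cup (F (a) \setminus \lambda)$ defines a $(\mu, \kappa, \lambda, \pi)$-shuttle.
\item There is a pseudo-Kurepa family for $P_\kappa (\lambda)$ of size $\pi$.
\end{enumerate}
\end{Obs}

{\bf Proof.} (i) is immediate from (F2) and the remarks following it. For (ii), pick $y_\alpha$ with $\alpha \in F (y_\alpha)$ for each $\alpha < \pi$. Then $\{\alpha : y_\alpha \subseteq a\} \subseteq F (a)$ for all $a$. In particular each set occurs fewer than $\kappa$ times among the $y_\alpha$, so $\{y_\alpha : \alpha < \pi\}$ has size $\pi$.
\hfill$\square$

\bigskip

\section{Building ferries}

Most of this section is taken up by the proof of the following.

\begin{Pro} \label{step}
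Let $\pi$ be a regular cardinal with $\lambda < \pi \leq u_\mu (\kappa, \lambda)$. Then there are a cardinal $\tau < \pi$ and a function $F : P_\kappa (\tau) \rightarrow P (\pi)$ satisfying {\rm (F1)} and {\rm (F2)} such that $\vert F (a) \vert \leq \nu^{+3}$ whenever $\nu$ is an infinite cardinal with $\vert a \vert \leq \nu < \kappa$.
\end{Pro}

We fix $\pi$ until the end of Subsection 3.4. By Fact \ref{small}, $\kappa^{+ \omega} \leq \lambda < \pi$.

\subsection{What pcf theory does for us}

Let $\mathfrak{H} = (H (\Theta), \in, <^*)$, where $\Theta$ is a large enough regular cardinal and $<^*$ a well-ordering of $H (\Theta)$. A model $N \prec \mathfrak{H}$ is {\it $\kappa$-presentable} if $\vert N \vert = \kappa$, $\kappa + 1 \subseteq N$, and $N$ is the union of a continuous $\kappa$-chain of elementary submodels $N_i$ with $N_i \in N_{i + 1}$. Any $\kappa$ many elements of $H (\Theta)$ lie in such a model. For a regular cardinal $r > \kappa$, put $\Ch_N (r) = \sup (N \cap r)$, an ordinal less than $r$.

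We use three results of Shelah \cite{SheCA}. They can be found in Sections 2, 3 and 5 of \cite{AM}, respectively.

\begin{fact} \label{pcf}
\begin{enumerate}[\rm (i)]
\item Let $\nu$ be an infinite cardinal. For the ordinals $\eta < \nu^{+3}$ of cofinality $\nu^+$, one can choose closed unbounded sets $C_\eta \subseteq \eta$ of order type $\nu^+$ so that each closed unbounded subset of $\nu^{+3}$ includes some $C_\eta$.
\item Let $A$ be a nonempty set of regular cardinals with $\vert A \vert < \min A$. Then $\pcf (A)$ has a largest element. Furthermore any subset of $\prod A$ of size less than $\pi$ has a strict upper bound in $\prod A$ modulo $J_{< \pi} [A] = \{B \subseteq A : \pcf (B) \subseteq \pi\}$.
\item Let $B$ be a nonempty set of regular cardinals with $\vert B \vert < \kappa < \min B$. Then there is a system $\vec{g} = \langle g^r_\gamma : r \in \pcf (B), \gamma < r \rangle$ of universal sequences in $\prod B$ that are minimally obedient at cofinality $\kappa$. For any such $\vec{g}$, and any $\kappa$-presentable $N$ with $B, \vec{g} \in N$, $\Ch_N \restriction B$ is the pointwise maximum of finitely many of the $g^r_\gamma$.
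\end{enumerate}
\end{fact}

Inductively choose $M_\alpha \prec \mathfrak{H}$ for $\alpha < \pi$ so that
\begin{itemize}
\item $\vert M_\alpha \vert < \pi$, and $M_\alpha \cap \pi$ is an ordinal greater than $\alpha$ and $\lambda$.
\item $\pi$ and $\langle M_\beta : \beta < \alpha \rangle$ belong to $M_\alpha$.
\end{itemize}
Any member of $M_\alpha$ of size less than $\pi$ is a subset of $M_\alpha$. In particular $M_\beta \subseteq M_\alpha$ for $\beta < \alpha$. Let $R$ be the set of regular cardinals $r$ with $\kappa < r < \pi$, and put
$$I_\alpha = \bigcup \{P (b) : b \in M_\alpha \cap P_\kappa (\pi)\}, \qquad J = \{B \in P_\kappa (R) : \pcf (B) \subseteq \pi\}.$$

\begin{Obs} \label{models}
\begin{enumerate}[\rm (i)]
\item If $c \in M_\alpha$ is a subset of $\pi$ of size less than $\kappa^{+ \omega}$, then $P_\kappa (c) \subseteq I_\alpha$.
\item If $N$ is $\kappa$-presentable and $B \in J \cap M_\alpha \cap N$, then $\Ch_N \restriction B \in M_\alpha$.
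\end{enumerate}
\end{Obs}

{\bf Proof.} (i) : By Fact \ref{small}, $M_\alpha$ contains a cofinal subset of $P_\kappa (c)$ of size less than $\pi$, and hence all of its members.

\medskip

(ii) : We may assume that $B \neq \emptyset$. The $<^*$-least $\vec{g}$ as in Fact \ref{pcf} (iii) lies in both $N$ and $M_\alpha$. It has $\max \pcf (B) < \pi$ many terms, so they all lie in $M_\alpha$.
\hfill$\square$

\medskip

Say that a family $Q$ {\it $\mu$-covers} a set $x$ if $\vert Q \vert \leq \mu$ and each member of $P_\mu (x)$ is included in a member of $Q$. For a family of sets $K$, let $\widehat{K}$ be the collection of all sets that are $\mu$-covered by a subfamily of $K$. Then $K \subseteq \widehat{K}$, and $\widehat{K}$ is closed under subsets. Since $\mu$ is regular, $\widehat{K}$ is also closed under unions of $\mu$-chains. The dichotomy announced in the introduction is whether or not $P_\kappa (R) \subseteq \widehat{J}$.

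\subsection{Guessing}

\begin{Lem} \label{guess}
Let $\nu < \kappa$ be an infinite cardinal, and $Y$ a subset of $\pi$ with $\vert Y \vert \geq \nu^{+4}$. Then there are $\alpha_i \in Y$ and $\xi_i < \pi$ for $i < \nu^+$ such that
\begin{itemize}
\item $\alpha_j < \xi_j < \alpha_i$ whenever $j < i < \nu^+$.
\item $\{\xi_j : j < i\} \in I_{\alpha_i}$ for every $i < \nu^+$.
\end{itemize}
\end{Lem}

{\bf Proof.} We may assume that $Y$ has order type $\nu^{+4}$. Put $\delta = \sup Y$, and let the $C_\eta$ be as in Fact \ref{pcf} (i). We define an increasing continuous sequence $\langle \gamma_k : k < \nu^{+3} \rangle$ in $\delta$, and $\beta_k \in Y$ with $\gamma_k < \beta_k < \gamma_{k + 1}$. Once $\gamma_k$ is known, consider for each $\eta > k$ in the domain of the guessing sequence the set
$$x_{\eta, k} = \{\gamma_l : l \in C_\eta \cap (k + 1)\},$$
which has size at most $\nu$. Choose $\beta_k$ so large that each $x_{\eta, k}$ that lies in $\bigcup_{\alpha < \delta} I_\alpha$ already lies in $I_{\beta_k}$. This is possible because $\cf (\delta) > \nu^{+3}$.

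Let $\gamma = \sup \{\gamma_k : k < \nu^{+3}\}$. Then $\gamma < \delta$, and $M_\gamma$ contains a closed unbounded subset $c$ of $\gamma$ of order type $\nu^{+3}$. The set $\{k : \gamma_k \in c\}$ is closed unbounded in $\nu^{+3}$, so it includes some $C_\eta$. For $k < \eta$, we have $x_{\eta, k} \in I_\gamma$ by Observation \ref{models} (i), and therefore $x_{\eta, k} \in I_{\beta_k}$.

Let $\langle k (i) : i < \nu^+ \rangle$ enumerate $C_\eta$ in increasing order, and set $\alpha_i = \beta_{k (i)}$ and $\xi_i = \gamma_{k (i + 1)}$. For $j < i$, $\alpha_j < \xi_j \leq \gamma_{k (i)} < \alpha_i$. Moreover $\{\xi_j : j < i\} \subseteq x_{\eta, k (i)} \in I_{\alpha_i}$.
\hfill$\square$

\subsection{With a long product}

\begin{Lem} \label{case1}
Proposition \ref{step} holds in case $P_\kappa (R) \not\subseteq \widehat{J}$.
\end{Lem}

{\bf Proof.} By elementarity there is $A \in M_0 \cap P_\kappa (R)$ with $A \notin \widehat{J}$. Put $K = J \cap P (A) = J_{< \pi} [A]$. Using Fact \ref{pcf} (ii), let $f_\alpha$ be the $<^*$-least $f \in \prod A$ such that $h <_K f$ for all $h \in M_\alpha \cap \prod A$. Then $\langle f_\beta : \beta < \alpha \rangle \in M_\alpha$, so $f_\beta <_K f_\alpha$ for $\beta < \alpha$.

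The set $S = A \times \sup A$ has size less than $\pi$, so it is enough to define $F$ on $P_\kappa (S)$. Put
$$F (a) = \{\alpha < \pi : \{r \in A : (r, f_\alpha (r)) \in a\} \notin \widehat{J}\}.$$
Since $\alpha \in F (f_\alpha)$, (F1) holds. Since $\widehat{J}$ is closed under subsets and unions of $\mu$-chains, so does (F2).

Suppose that $\vert a \vert \leq \nu < \kappa$, where $\nu$ is infinite, and $\vert F (a) \vert \geq \nu^{+4}$. Apply Lemma \ref{guess} to $Y = F (a)$. For $i < \nu^+$, pick $b_i \in M_{\alpha_i} \cap P_\kappa (\pi)$ including $\{\xi_j : j < i\}$, and let $h_i$ be the pointwise supremum of $\{f_\xi : \xi \in b_i \cap \alpha_i\}$. Then $h_i \in M_{\alpha_i} \cap \prod A$, so $h_i <_K f_{\alpha_i} <_K f_{\xi_i}$. As $\alpha_i \in F (a)$ and $K \subseteq \widehat{J}$, there is $r_i \in A$ such that
$$(r_i, f_{\alpha_i} (r_i)) \in a \quad \mbox{and} \quad h_i (r_i) < f_{\alpha_i} (r_i) < f_{\xi_i} (r_i).$$
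If $j < i$ and $r_j = r_i = r$, then $f_{\alpha_j} (r) < f_{\xi_j} (r) \leq h_i (r) < f_{\alpha_i} (r)$. Thus the pairs $(r_i, f_{\alpha_i} (r_i))$ are $\nu^+$ distinct elements of $a$, a contradiction.
\hfill$\square$

\subsection{Without one}

\begin{Lem} \label{descent}
Suppose that $P_\kappa (R) \subseteq \widehat{J}$. Let $Z$ be a set of size at most $\kappa$, and let $\alpha_j \leq \xi_j < \pi$ for $j \in Z$. Let $W \subseteq P_\kappa (Z) \times \pi$ be a set of size at most $\kappa$ such that $\{\xi_j : j \in w\} \in \widehat{I_\beta}$ for all $(w, \beta) \in W$. Then $Z$ is the union of sets $Z_n$, $n < \omega$, such that $\{\alpha_j : j \in w \cap Z_n\} \in \widehat{I_\beta}$ for all $n < \omega$ and all $(w, \beta) \in W$.
\end{Lem}

{\bf Proof.} For $\xi < \pi$, let $e_\xi$ be the $<^*$-least increasing cofinal function from $\cf (\xi)$ to $\xi$. (If $\xi = \zeta + 1$, then $\cf (\xi) = 1$ and $e_\xi (0) = \zeta$.) We will define ordinals $\xi^n_j$ for $n < \omega$ and $j \in Z$, with $\xi^0_j = \xi_j$, so that
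\begin{enumerate}[\rm (1)]
\item $\alpha_j \leq \xi^{n + 1}_j \leq \xi^n_j$, and $\xi^{n + 1}_j < \xi^n_j$ unless $\xi^n_j = \alpha_j$.
\item $\{\xi^n_j : j \in w\} \in \widehat{I_\beta}$ for all $(w, \beta) \in W$.
\end{enumerate}
The sets $Z_n = \{j \in Z : \xi^n_j = \alpha_j\}$ are then as required.

Suppose that the $\xi^n_j$ are given. For $(w, \beta) \in W$, pick $Q_{w, \beta} \subseteq M_\beta \cap P_\kappa (\pi)$ that $\mu$-covers $\{\xi^n_j : j \in w\}$. For $b \in Q_{w, \beta}$, let $\mathcal{B}_b$ be the $<^*$-least subfamily of $J$ that $\mu$-covers $R \cap \{\cf (\xi) : \xi \in b\}$. Then $\mathcal{B}_b \in M_\beta$, and so $\mathcal{B}_b \subseteq M_\beta$. Choose a single $\kappa$-presentable $N$ that contains all the $\alpha_j$, all the $\xi^n_j$, and all members of all these families $\mathcal{B}_b$. There are at most $\kappa$ such objects. For $j \in Z$, write $\xi = \xi^n_j$ and put
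$$\xi^{n + 1}_j = \begin{cases}
\xi & \mbox{if } \xi = \alpha_j, \\
\min (\ran (e_\xi) \setminus \alpha_j) & \mbox{if } \xi > \alpha_j \mbox{ and } \cf (\xi) \leq \kappa, \\
e_\xi (\Ch_N (\cf (\xi))) & \mbox{if } \xi > \alpha_j \mbox{ and } \cf (\xi) > \kappa.
\end{cases}$$
In the last case the least $\zeta$ with $e_\xi (\zeta) \geq \alpha_j$ lies in $N$, so it is at most $\Ch_N (\cf (\xi))$. Hence (1) holds.

To check (2) for $n + 1$, fix $(w, \beta) \in W$, and let $x = \{\xi^{n + 1}_j : j \in w\}$. For $b \in Q_{w, \beta}$ and $B \in \mathcal{B}_b$, let $c_{b, B}$ be the union of the three sets
$$b, \quad \bigcup \{\ran (e_\xi) : \xi \in b, \ \cf (\xi) \leq \kappa\}, \quad \{e_\xi (\Ch_N (\cf (\xi))) : \xi \in b, \ \cf (\xi) \in B\}.$$
By Observation \ref{models} (ii), $c_{b, B} \in M_\beta$. Since $\vert c_{b, B} \vert \leq \kappa$ and $\vert x \vert < \kappa$, Observation \ref{models} (i) gives $x \cap c_{b, B} \in I_\beta$. There are at most $\mu$ pairs $(b, B)$. Now let $v \in P_\mu (w)$. Some $b \in Q_{w, \beta}$ includes $\{\xi^n_j : j \in v\}$, and some $B \in \mathcal{B}_b$ includes $R \cap \{\cf (\xi^n_j) : j \in v\}$. Then $\{\xi^{n + 1}_j : j \in v\} \subseteq x \cap c_{b, B}$. Thus the sets $x \cap c_{b, B}$ $\mu$-cover $x$.
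\hfill$\square$

\begin{Lem} \label{case2}
Proposition \ref{step} holds in case $P_\kappa (R) \subseteq \widehat{J}$.
\end{Lem}

{\bf Proof.}

{\bf Claim.} There is a cardinal $\tau$ with $\kappa \leq \tau < \pi \leq \cov (\tau, \kappa, \mu, 2)$.

\medskip

{\bf Proof of the claim.} If $\mu = \kappa$, take $\tau = \lambda$. Assume that $\mu < \kappa$. Given $a \in P_\kappa (\lambda)$, apply Lemma \ref{descent} with $Z = a$, $\alpha_j = j$, $\xi_j = \lambda$ and $W = \{(a, 0)\}$. We see that $a$ is a countable union of members of $\widehat{I_0}$, so it is covered by at most $\mu$ members of $M_0 \cap P_\kappa (\lambda)$. Hence $\cov (\lambda, \kappa, \kappa, \mu^+) < \pi$. If the claim failed, Observation \ref{directed} (ii) would give $u_\mu (\kappa, \lambda) < \pi$. This proves the claim.

\medskip

Fix such a $\tau$ in $M_0$, for instance the least one. Since $\vert M_\alpha \vert < \pi$, we may let $y_\alpha$ be the $<^*$-least member of $P_\mu (\tau) \setminus I_\alpha$. Note that $\langle y_\beta : \beta < \alpha \rangle \in M_\alpha$. For $a \in P_\kappa (\tau)$, put
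$$F (a) = \{\alpha < \pi : y_\alpha \subseteq a\}.$$
Then (F1) is clear, and (F2) holds because $\vert y_\alpha \vert < \mu$.

Suppose that $\vert a \vert \leq \nu < \kappa$, where $\nu$ is infinite, and $\vert F (a) \vert \geq \nu^{+4}$. Let $\alpha_i$ and $\xi_i$ be given by Lemma \ref{guess} for $Y = F (a)$, and apply Lemma \ref{descent} with $Z = \nu^+$ and $W = \{(i, \alpha_i) : i < \nu^+\}$. One of the sets $Z_n$ has size $\nu^+$. All the $y_{\alpha_i}$ are subsets of $a$, so there is $i \in Z_n$ with
$$y_{\alpha_i} \subseteq \bigcup \{y_{\alpha_j} : j \in i \cap Z_n\}.$$
Pick $v \in P_\mu (i \cap Z_n)$ with $y_{\alpha_i} \subseteq \bigcup_{j \in v} y_{\alpha_j}$. Since $\{\alpha_j : j \in i \cap Z_n\} \in \widehat{I_{\alpha_i}}$, some $b \in M_{\alpha_i} \cap P_\kappa (\pi)$ includes $\{\alpha_j : j \in v\}$. But then $\bigcup \{y_\beta : \beta \in b \cap \alpha_i\}$ is a member of $M_{\alpha_i} \cap P_\kappa (\pi)$ that includes $y_{\alpha_i}$. This contradicts the choice of $y_{\alpha_i}$.
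\hfill$\square$

\medskip

Lemmas \ref{case1} and \ref{case2} together prove Proposition \ref{step}.

\subsection{The whole crossing}

Put $\kappa^*_\mu = \kappa$ if $\kappa$ is weakly inaccessible, or the successor of an uncountable limit cardinal of cofinality $\mu$. Otherwise put $\kappa^*_\mu = \kappa^{+3}$.

\begin{Th} \label{crossing}
There is a $(\mu, \kappa, \kappa^*_\mu)$-ferry from $\lambda$ to $u_\mu (\kappa, \lambda)$.
\end{Th}

{\bf Proof.} We first check that any $F$ as in Proposition \ref{step} is a $(\mu, \kappa, \kappa^*_\mu)$-ferry. This is clear if $\kappa$ is weakly inaccessible. If $\kappa = \nu^+$, then $\vert F (a) \vert \leq \nu^{+3} < \kappa^{+3}$. If moreover $\nu$ is an uncountable limit cardinal of cofinality $\mu$, then $a$ is the union of a $\mu$-chain of sets $a_i$ of size less than $\nu$. Each $F (a_i)$ has size less than $\nu$, so $\vert F (a) \vert \leq \nu$ by (F2).

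We now obtain a ferry from $\lambda$ to $\pi$ by induction on the cardinal $\pi \leq u_\mu (\kappa, \lambda)$. For $\pi \leq \lambda$ this is trivial. For singular $\pi > \lambda$, use Observation \ref{ferries} (iii). For regular $\pi > \lambda$, Proposition \ref{step} gives a ferry from some $\tau < \pi$ to $\pi$, and Observation \ref{ferries} (ii) applies.
\hfill$\square$

\begin{Cor} \label{idem}
If $\lambda \leq \pi \leq u_\mu (\kappa, \lambda)$, then $u_\mu (\kappa, \pi) = u_\mu (\kappa, \lambda)$. In particular, $u (\kappa, u (\kappa, \lambda)) = u (\kappa, \lambda)$.
\end{Cor}

{\bf Proof.} If $\lambda < \kappa^{+ \omega}$, then $\pi = \lambda$. Otherwise $\kappa^*_\mu < \lambda$, and we use Theorem \ref{crossing} and Observation \ref{ferries} (iv). The last assertion is the case $\mu = \kappa$.
\hfill$\square$

\begin{Cor} \label{sparse}
If $\kappa$ is weakly inaccessible, then $P_\kappa (\lambda)$ has a cofinal pseudo-Kurepa family. If $\kappa = \nu^+$, then $P_\kappa (\lambda)$ has a cofinal subset $Y$ such that $\vert Y \cap P (a) \vert \leq \nu^{+3}$ for all $a \in P_\kappa (\lambda)$.
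\end{Cor}

{\bf Proof.} Let $F$ be given by Theorem \ref{crossing} for $\mu = \kappa$, and let $\{c_\alpha : \alpha < u (\kappa, \lambda)\}$ be cofinal in $P_\kappa (\lambda)$. Pick $y_\alpha \supseteq c_\alpha$ with $\alpha \in F (y_\alpha)$. The $y_\alpha$ form a cofinal set, and $y_\alpha \subseteq a$ implies $\alpha \in F (a)$.
\hfill$\square$

\bigskip

\section{Isomorphisms}

\subsection{How far one can go}

\begin{Pro} \label{necessary}
Suppose that $\pi \geq \lambda$, and $\NS{\lambda}$ and $\NS{\pi}$ are isomorphic. Then $\pi \leq u_\mu (\kappa, \lambda)$.
\end{Pro}

{\bf Proof.} Let $k : W_1 \rightarrow W_2$ be an isomorphism, where $W_1 \subseteq P_\kappa (\pi)$ and $W_2 \subseteq P_\kappa (\lambda)$.

\medskip

{\bf Claim.} There is a $\mu$-club $C \subseteq W_1$ such that $k (x) = x \cap \lambda$ for all $x \in C$.

\medskip

{\bf Proof of the claim.} Suppose that $\{x \in W_1 : x \cap \lambda \not\subseteq k (x)\}$ is positive. By normality, $\{x \in W_1 : \alpha \notin k (x)\}$ is positive for some $\alpha < \lambda$. Its image under $k$ is a positive set whose members all omit $\alpha$, contrary to fineness. Next suppose that $\{x \in W_1 : k (x) \not\subseteq x\}$ is positive. Then so is its image $\{a \in W_2 : a \not\subseteq k^{-1} (a)\}$. By normality, $\{a \in W_2 : \alpha \notin k^{-1} (a)\}$ is positive for some $\alpha$, and its preimage again contradicts fineness. This proves the claim.

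\medskip

Thus $x \mapsto x \cap \lambda$ is one-to-one on $C$. Put $\tau = u_\mu (\kappa, \lambda)$, let $X$ be a witness for it, and assume that $\tau < \pi$. By Corollary \ref{idem} and Observation \ref{closed}, $\cov (\tau, \kappa, \mu, 2) = \tau$. So Observation \ref{directed} (i), applied in $P_\kappa (\pi)$ with $\eta = \tau^+$, yields $D \subseteq C$ of size at most $\tau$ such that
\begin{itemize}
\item each member of $X$ is included in a member of $D$.
\item the union of fewer than $\mu$ members of $D$ is strictly included in a member of $D$.
\end{itemize}
Pick $\alpha \in \pi \setminus \bigcup D$. By induction on $i < \mu$, choose $c_i \in C$, a $\mu$-chain $\langle x_{i, l} : l < \mu \rangle$ in $X$, and $d_i \in D$ so that
$$\{\alpha\} \cup \bigcup_{j < i} (c_j \cup d_j) \subsetneq c_i, \qquad c_i \cap \lambda \subseteq \bigcup_{l < \mu} x_{i, l}, \qquad \bigcup_{j < i} d_j \cup \bigcup_{j \leq i} x_{j, i} \subsetneq d_i.$$
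Then $c = \bigcup_{i < \mu} c_i$ and $d = \bigcup_{i < \mu} d_i$ belong to $C$, and $d \subseteq c$. Each $x_{j, l}$ is included in $d_{\max \{j, l\}}$, so $c \cap \lambda = d \cap \lambda$. But $\alpha \in c \setminus d$, a contradiction.
\hfill$\square$

\begin{Th} \label{classification}
Let $\mu < \kappa \leq \lambda \leq \pi$. Suppose that $\kappa$ is weakly inaccessible, or the successor of an uncountable limit cardinal of cofinality $\mu$. Then the following are equivalent :
\begin{enumerate}[\rm (i)]
\item There is a $(\mu, \kappa, \lambda, \pi)$-shuttle.
\item $\NS{\lambda}$ and $\NS{\pi}$ are isomorphic.
\item $\pi \leq u_\mu (\kappa, \lambda)$.
\item $u_\mu (\kappa, \lambda) = u_\mu (\kappa, \pi)$.
\item No cardinal $\tau$ with $\lambda \leq \tau < \pi$ satisfies $\cov (\tau, \kappa, \mu, 2) = \cov (\tau, \kappa, \kappa, \mu^+) = \tau$.
\end{enumerate}
The implications {\rm (i)} $\rightarrow$ {\rm (ii)} $\rightarrow$ {\rm (iii)} $\leftrightarrow$ {\rm (iv)} $\leftrightarrow$ {\rm (v)} hold for every regular uncountable $\kappa$.
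\end{Th}

{\bf Proof.} (i) $\rightarrow$ (ii) is Fact \ref{matet} (ii), and (ii) $\rightarrow$ (iii) is Proposition \ref{necessary}.

\medskip

(iii) $\leftrightarrow$ (iv) : By Corollary \ref{idem} and the inequality $\pi \leq u_\mu (\kappa, \pi)$.

\medskip

(iii) $\leftrightarrow$ (v) : By Corollary \ref{idem} and monotonicity, $u_\mu (\kappa, \lambda)$ is the least $\tau \geq \lambda$ with $u_\mu (\kappa, \tau) = \tau$. Now use Observation \ref{closed}.

\medskip

(iii) $\rightarrow$ (i) : The assumption on $\kappa$ means that $\kappa^*_\mu = \kappa$. Apply Theorem \ref{crossing} and Observation \ref{shuttle} (i).
\hfill$\square$

\subsection{The critical cofinality}

Until the end of the proof of Theorem \ref{critical} we assume that $u (\kappa, \lambda) > \lambda$. We let $\theta$ be the least cardinal $\geq \kappa$ with $u (\kappa, \theta) \geq \lambda$, and put $\sigma = \cf (\theta)$.

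\begin{Obs} \label{root}
$u (\kappa, \theta) = u (\kappa, \lambda)$, $u (\kappa, \tau) < \theta$ whenever $\kappa \leq \tau < \theta$, and $\sigma < \kappa < \theta \leq \lambda$.
\end{Obs}

{\bf Proof.} We have $\theta \leq \lambda \leq u (\kappa, \theta)$, so the first assertion follows from Corollary \ref{idem}. If $\kappa \leq \tau < \theta \leq u (\kappa, \tau)$, the same corollary gives $u (\kappa, \tau) = u (\kappa, \theta)$, contradicting the minimality of $\theta$. Since $u (\kappa, \theta) > \theta$, we have $\theta > \kappa$. If $\sigma \geq \kappa$, then all members of $P_\kappa (\theta)$ would be bounded in $\theta$, and the second assertion would give $u (\kappa, \theta) = \theta$.
\hfill$\square$

\medskip

The next lemma lets us pass from one value of $\mu$ to all the others except $\sigma$. For $\mu > \sigma$, a version of (iii) is proved in \cite{Heaven} under Shelah's Strong Hypothesis. The device $(**)$ below is standard ; for a recent use see \cite[Lemma 1.4]{Gol}.

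\begin{Lem} \label{coding}
\begin{enumerate}[\rm (i)]
\item $u_\sigma (\kappa, \theta) = \theta$.
\item Let $\kappa_0$ and $\mu_0$ be regular infinite cardinals with $\sigma < \kappa_0 \leq \kappa$ and $\sigma \neq \mu_0 \leq \kappa_0$. Then $u (\kappa, \theta) \leq u_{\mu_0} (\kappa_0, \theta)$.
\item Suppose that $P_\kappa (\theta)$ has a pseudo-Kurepa family of size $\pi$, and $\mu \neq \sigma$. Then there is a $(\mu, \kappa, \kappa)$-ferry from $\theta$ to $\pi$.
\end{enumerate}
\end{Lem}

{\bf Proof.} Let $\langle \theta_s : s < \sigma \rangle$ be an increasing sequence of cardinals $\geq \kappa$ with supremum $\theta$. By Observation \ref{root}, $P_\kappa (\theta_s)$ has a cofinal subset $X_s$ of size less than $\theta$. For $b \in P_\kappa (\theta)$, inductively choose $x^b_s \in X_s$ including $(b \cap \theta_s) \cup \bigcup_{t < s} x^b_t$. This $\sigma$-chain covers $b$, which proves (i).

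The set $T = \bigcup_{s < \sigma} (\{s\} \times X_s)$ has size $\theta$. For $b \in P_\kappa (\theta)$, put $z_b = \{(s, x^b_s) : s < \sigma\}$. For $a \in P_\kappa (T)$, put $d (a) = \bigcup \{x : \exists s \ ((s, x) \in a)\}$, a member of $P_\kappa (\theta)$. We have the following :
\begin{itemize}
\item[$(*)$] If $\vert z_b \cap a \vert = \sigma$, then $b \subseteq d (a)$.
\item[$(**)$] If $\eta \neq \sigma$ is a regular infinite cardinal, and $\langle a_i : i < \eta \rangle$ an $\eta$-chain with $\vert z_b \cap \bigcup_{i < \eta} a_i \vert = \sigma$, then $\vert z_b \cap a_i \vert = \sigma$ for some $i$.
\end{itemize}
For $(**)$, use the regularity of $\sigma$ if $\eta < \sigma$, and that of $\eta$ if $\eta > \sigma$.

\medskip

(ii) : Let $X \subseteq P_{\kappa_0} (T)$ be a witness for $u_{\mu_0} (\kappa_0, \theta)$. Each $z_b$ is covered by a $\mu_0$-chain in $X$. So by $(**)$ and $(*)$, $\{d (a) : a \in X\}$ is cofinal in $P_\kappa (\theta)$.

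\medskip

(iii) : Let $\langle y_\alpha : \alpha < \pi \rangle$ enumerate the family without repetition. For $a \in P_\kappa (T)$, put $F (a) = \{\alpha < \pi : \vert z_{y_\alpha} \cap a \vert = \sigma\}$. By $(*)$, $F (a) \subseteq \{\alpha : y_\alpha \subseteq d (a)\}$, so $\vert F (a) \vert < \kappa$. Since $\alpha \in F (z_{y_\alpha})$, (F1) holds, and (F2) follows from $(**)$.
\hfill$\square$

\begin{Th} \label{critical}
Suppose that one of the following holds :
\begin{enumerate}[\rm (1)]
\item $\kappa$ is weakly inaccessible.
\item $(\max \{\rho (\kappa), \sigma\})^{+3} < \kappa$.
\item $\kappa$ is a successor cardinal, and $\sigma \in \rho (\kappa) \setminus \{\cf (\rho (\kappa))\}$.
\end{enumerate}
Then for each regular $\mu < \kappa$ other than $\sigma$, the ideals $\NS{\pi}$, $\theta \leq \pi \leq u (\kappa, \lambda)$, are pairwise isomorphic. For $\mu = \sigma$, whether or not one of {\rm (1)--(3)} holds, $\NS{\theta}$ is not isomorphic to $\NS{\pi}$ for any $\pi > \theta$.
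\end{Th}

{\bf Proof.} The last assertion follows from Lemma \ref{coding} (i) and Proposition \ref{necessary}. For the first one we choose auxiliary cardinals $\kappa_0$ and $\mu_0$.
\begin{itemize}
\item In case (1), let $\mu_0 = \kappa_0 = \kappa$.
\item In case (2), $\kappa = \nu^{+4}$ for some $\nu \geq \sigma$. Let $\mu_0 = \kappa_0 = \nu^+$.
\item In case (3), $\rho (\kappa)$ is uncountable. Let $\kappa_0 = (\rho (\kappa))^+$ and $\mu_0 = \cf (\rho (\kappa))$.
\end{itemize}
In each case $\sigma < \kappa_0$, $\mu_0 \neq \sigma$, and $(\kappa_0)^*_{\mu_0} \leq \kappa < \kappa_0^{+ \omega}$. By Theorem \ref{crossing} and Lemma \ref{coding} (ii), there is a $(\mu_0, \kappa_0, \kappa)$-ferry from $\theta$ to $u (\kappa, \theta) = u (\kappa, \lambda)$. Observation \ref{ferries} (i) turns it into a $(\mu_0, \kappa, \kappa)$-ferry. So by Observation \ref{shuttle} (ii), $P_\kappa (\theta)$ has a pseudo-Kurepa family of size $u (\kappa, \lambda)$.

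Now let $\mu \neq \sigma$. By Lemma \ref{coding} (iii), there is a $(\mu, \kappa, \kappa)$-ferry from $\theta$ to $u (\kappa, \lambda)$, and hence from $\pi$ to $\pi'$ whenever $\theta \leq \pi \leq \pi' \leq u (\kappa, \lambda)$. We conclude by Observation \ref{shuttle} (i) and Fact \ref{matet} (ii).
\hfill$\square$

\medskip

To recover the results of \cite{Earth}, note that $\sigma < \mu$ if $\lambda < \kappa^{+ \mu}$, and that $\theta = \lambda$ if $u (\kappa, \tau) < \lambda$ whenever $\kappa \leq \tau < \lambda$. The latter condition holds if $\tau^{< \kappa} < \lambda$ for all $\tau < \lambda$. By \cite[Fact 3.5]{Earth}, it also holds if $\lambda$ is singular and not a fixed point of the aleph function, and $\kappa < \lambda$ is large enough.

\begin{Cor} \label{inacc}
Let $\kappa$ be weakly inaccessible, and $\lambda \geq \kappa$ be arbitrary. Then the following hold :
\begin{enumerate}[\rm (i)]
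\item $\NS{\lambda}$ and $\NS{u (\kappa, \lambda)}$ are isomorphic for all regular $\mu < \kappa$ with at most one exception.
\item Suppose that $\lambda$ is singular, and $\tau^{< \kappa} < \lambda$ for all $\tau < \lambda$. Then $\NS{\lambda}$ and $\NS{\lambda^{< \kappa}}$ are isomorphic if and only if $\mu \neq \cf (\lambda)$.
\end{enumerate}
\end{Cor}

{\bf Proof.} (i) is trivial if $u (\kappa, \lambda) = \lambda$, and follows from Theorem \ref{critical} otherwise. In (ii), if $\cf (\lambda) \geq \kappa$, then $\lambda^{< \kappa} = \lambda$ and both sides are true. If $\cf (\lambda) < \kappa$, then $\lambda < \lambda^{< \kappa} = 2^{< \kappa} \cdot u (\kappa, \lambda) = u (\kappa, \lambda)$, and Theorem \ref{critical} applies with $\theta = \lambda$.
\hfill$\square$

\medskip

By (ii), the exception in (i) cannot be removed.

\subsection{Nonsaturation}

Combining Corollary \ref{inacc} (i) with \cite[Proposition 4.10]{Earth}, we get the following.

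\begin{Cor}
Let $\kappa$ be weakly inaccessible. Then for all regular $\mu < \kappa$ with at most one exception, every $\NS{\lambda}$-positive set can be split into $u (\kappa, \lambda)$ pairwise disjoint positive sets.
\end{Cor}

\bigskip

\section{Terra incognita}

For weakly inaccessible $\kappa$ the map is complete. For successor $\kappa$ it is not : we do not know whether (iii) always implies (ii) in Theorem \ref{classification}. A test case is $\mu = \omega_1$, $\kappa = \omega_2$, $\lambda = \aleph_\omega$ and $\pi = \aleph_{\omega + 1}$. In general we miss by three cardinals. If $\lambda < \pi \leq u_\mu (\kappa, \lambda)$, then by Theorem \ref{crossing} and Observations \ref{ferries} (i) and \ref{shuttle} (i), the $\mu$-club filters on $P_{\kappa^{+3}} (\lambda)$ and $P_{\kappa^{+3}} (\pi)$ are isomorphic.

Our isomorphisms all come with pseudo-Kurepa families, and for these some restriction on $\kappa$ is unavoidable. By a result of Todorcevic (see \cite{Weaksat}), it is consistent relative to large cardinals that for some successor $\kappa$ and some $\lambda > \kappa$ of cofinality less than $\kappa$, $P_\kappa (\lambda)$ has no pseudo-Kurepa family of size $\lambda^+$. Whether an isomorphism between $\NS{\lambda}$ and $\NS{\lambda^+}$ can exist without such a family, we leave open.

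\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, {\it Cardinal arithmetic}, in : Handbook of Set Theory (M. Foreman and A. Kanamori, eds.), Springer, Dordrecht, 2010, 1149--1227.

\bibitem{Eis1} T. Eisworth, {\it Representability and compactness for pseudopowers}, arXiv:1906.09307.

\bibitem{Eis2} T. Eisworth, {\it Covering numbers and pcf theory}, arXiv:2611.17157.

\bibitem{GG} P. Gartside and T. Gilton, {\it The cofinality of generating families}, arXiv:2602.02211.

\bibitem{Gol} M. Golshani, {\it Shelah's bounds at $\aleph_\omega$}, arXiv:2612.14263.

\bibitem{KMS} M. Kojman, D. Milovich and S. Spadaro, {\it Noetherian type in topological products}, Israel J. Math. 202 (2014), 195--225.

\bibitem{Conc} P. Matet, {\it Concerning stationary subsets of $[\lambda]^{< \kappa}$}, in : Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, Berlin, 1989, 119--127.

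\bibitem{Weaksat} P. Matet, {\it Weak saturation of ideals on $P_\kappa (\lambda)$}, Math. Log. Quart. 57 (2011), 149--165.

\bibitem{Heaven} P. Matet, {\it $\mu$-clubs of $P_\kappa (\lambda)$ : Paradise in heaven}, arXiv:2308.14787.

\bibitem{Earth} P. Matet, {\it $\mu$-clubs of $P_\kappa (\lambda)$ : Paradise on earth}, arXiv:2308.14773.

\bibitem{SV} A. Sharon and M. Viale, {\it Some consequences of reflection on the approachability ideal}, Trans. Amer. Math. Soc. 362 (2010), 4201--4212.

\bibitem{SheCA} S. Shelah, {\it Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
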